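\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\T{\mathcal T}
\newcommand\Se{\mathcal S}
\newcommand\claim[1]{\par\medskip\noindent{\bf Claim #1:}\ }
\newcommand\claimproof[1]{\par\smallskip\noindent{\bf Proof of Claim #1:}\ }
\newcommand\claimend{\hfill$\Box$\par\medskip}

\begin{document}

\title{Optimal component sizes for partitioning $H$-minor free graphs into three subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every graph $H$, every graph of maximum degree $\Delta$ with no (odd) $H$ minor can be partitioned into three induced subgraphs whose components have $O(\Delta)$ vertices. This is best possible already for $H=K_5$. Liu and Oum (2018) proved that some function of $H$ and $\Delta$ suffices, and Dujmovi\'c, Esperet, Morin, Walczak and Wood (2022) obtained $O(\Delta^5)$ for graphs with no $H$ minor.

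For planar graphs, and for graphs on any fixed surface, we prove that the optimal bound is $\Theta(\sqrt\Delta)$. This improves the bound $O(\Delta^2)$ of Dujmovi\'c et al.\ and answers their question up to a constant factor.
\end{abstract}

\section{Introduction}

Four colors suffice to color a planar graph properly, while three colors do not suffice even if we tolerate monochromatic components of any fixed size~\cite{adov,kmrv}. Say that a coloring has \emph{clustering} $N$ if each of its monochromatic components has at most $N$ vertices. Esperet and Joret~\cite{ej} proved that graphs on a fixed surface are $3$-colorable with clustering bounded in terms of the maximum degree. Liu and Oum extended this to graphs excluding a minor, or merely an odd minor.

\begin{theorem}[Liu and Oum~\cite{lo}]\label{thm:lo}
For every graph $H$ there is a function $f$ such that every graph with maximum degree at most $\Delta$ and no odd $H$ minor has a $3$-coloring with clustering $f(\Delta)$.
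\end{theorem}

Here $H$ is an \emph{odd minor} of $G$ if $G$ contains disjoint properly $2$-colored trees, one for each vertex of $H$, such that the trees of any two adjacent vertices are joined by a monochromatic edge. A graph with no $H$ minor has no odd $H$ minor.

Three colors are needed by the HEX lemma~\cite{gale}, so what remains is to determine $f$. The proof in~\cite{lo} gives a function that is at least exponential. A theorem of Crouch and Liu~\cite{cl} on weak diameter gives a polynomial whose degree depends on $H$. Liu and Wood~\cite{lw} obtained $O(\Delta^{37})$ for planar graphs, and to our knowledge the strongest earlier bounds are the following. (Layered tree-width is defined in Section~\ref{sec:structure}.)

\begin{theorem}[Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{demww}]\label{thm:demww}
A graph of maximum degree $\Delta$ has a $3$-coloring with clustering $O(\Delta^5)$ if it excludes a fixed minor, with clustering $O(w^3\Delta^2)$ if it has layered tree-width $w$, and with clustering $O(\Delta^2)$ if it is embeddable in a fixed surface.
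\end{theorem}

We determine the optimal dependence on $\Delta$ in all of these settings. Our main result is that the function in Theorem~\ref{thm:lo} can be taken to be linear.

\begin{theorem}\label{thm:main}
For every graph $H$, there exists an integer $N$ such that for every positive integer $\Delta$, every graph with maximum degree at most $\Delta$ and no odd $H$ minor has a $3$-coloring with clustering $N\Delta$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\Delta\ge6$, there exists a graph with no $K_5$ minor, maximum degree at most $\Delta$ and layered tree-width at most $4$ that has no $3$-coloring with clustering $\Delta/18$.
\end{theorem}

So the answer is $\Theta(\Delta)$, for minors and for odd minors, whenever $H$ has a $K_5$ minor. A linear bound was previously known with four colors for graphs excluding a minor, by the argument of Alon, Ding, Oporowski and Vertigan~\cite{adov}.

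\paragraph{Layered tree-width}
The main step toward Theorem~\ref{thm:main} also gives the next result, whose dependence on $\Delta$ is optimal by Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:ltw}
Every graph with layered tree-width at most $w$ and maximum degree at most $\Delta\ge1$ has a $3$-coloring with clustering $10^5w\Delta$.
\end{theorem}

\paragraph{Graphs on surfaces}
Dujmovi\'c et al.~\cite{demww} asked for the least function of $\Delta$ that works for planar graphs. Theorem~\ref{thm:ltw} gives $O(\Delta)$, but the truth is smaller.

\begin{theorem}\label{thm:surface}
For every surface $\Sigma$, there exists an integer $N$ such that every graph embeddable in $\Sigma$ with maximum degree at most $\Delta\ge1$ has a $3$-coloring with clustering $N\sqrt\Delta$.
\end{theorem}

\begin{theorem}\label{thm:lowerplanar}
For every positive integer $c$, there exists a planar graph of maximum degree at most $2(c^2+c+1)$ that has no $3$-coloring with clustering $c$.
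\end{theorem}

The work closest to Theorem~\ref{thm:surface} is that of Dvo\v r\'ak~\cite{dvorak}. He proved that graphs on a fixed surface are $3$-choosable with bounded clustering as long as no two vertices have a long path in their common neighborhood.

\bigskip

All graphs are finite and simple, and colorings need not be proper. We write $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N_G[X]$ for $X\cup N_G(X)$. We often identify a subgraph with its vertex set.

Section~\ref{sec:structure} collects the results that we quote. In Section~\ref{sec:layerings} we construct a second layering that cuts every two consecutive layers of a given one into parts of size $O(\Delta)$, and we deduce Theorem~\ref{thm:ltw}. Section~\ref{sec:components} proves Theorem~\ref{thm:main}. It uses the scheme of Liu and Oum~\cite{lo}, in which a precolored set either splits along a small separation or defines a tangle, but our precolored set is monochromatic and may have size linear in $\Delta$. Section~\ref{sec:surfaces} proves Theorem~\ref{thm:surface} by a separate argument. The lower bounds are proved in Section~\ref{sec:remarks}.

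\section{Structure theorems}\label{sec:structure}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $B_x\subseteq V(G)$ for $x\in V(T)$, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. A \emph{layering} is a partition $(V_j)$ of $V(G)$, indexed by integers and with empty parts allowed, such that every edge lies in some $V_j\cup V_{j+1}$. A layering and a tree-decomposition have \emph{layered width} at most $w$ if $\abs{B_x\cap V_j}\le w$ for all $x$ and $j$. The least $w$ attainable in $G$ is its \emph{layered tree-width}.

\begin{theorem}[Dujmovi\'c, Morin and Wood~\cite{dmw}]\label{thm:dmw}
Graphs of Euler genus at most $g$ have layered tree-width at most $2g+3$.
\end{theorem}

By Euler's formula, an $n$-vertex graph of Euler genus at most $g$ has at most $3(n+g)$ edges, and at most $2(n+g)$ edges if it is bipartite. We use this in the following form.

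\begin{lemma}\label{lem:euler}
Let $G$ have Euler genus at most $g$.
\begin{enumerate}[(i)]
\item Let $\mathcal A$ and $\mathcal B$ be families of connected subgraphs, all pairwise disjoint. If each member of $\mathcal A$ is adjacent to at least three members of $\mathcal B$, then $\abs{\mathcal A}\le2(\abs{\mathcal B}+g)$.
\item For $X\subseteq V(G)$, the components of $G-X$ have at most $6(\abs X+g)+1$ distinct neighborhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting the subgraphs gives $3\abs{\mathcal A}\le2(\abs{\mathcal A}+\abs{\mathcal B}+g)$, which is (i). In (ii), there are at most $2(\abs X+g)$ neighborhoods of size at least three by (i). Those of size two are the edges of a minor of $G$ on $X$, so there are at most $3(\abs X+g)$. There are at most $\abs X+1$ others.
\end{proof}

A \emph{separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$, and its \emph{order} is $\abs{V(A\cap B)}$. A \emph{tangle} of order $\theta$ is a set $\T$ of separations of order less than $\theta$ that contains $(A,B)$ or $(B,A)$ for each such separation, has no three members whose first entries have union $G$, and has no member $(A,B)$ with $V(A)=V(G)$. It \emph{controls} a $K_t$-minor if no $(A,B)\in\T$ of order less than $t$ has a branch set of that minor inside $V(A)$.

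A \emph{society} $(S,\Omega)$ is a graph $S$ with a cyclically ordered set $\Omega$ of its vertices. A \emph{segregation} of $G$ is a set of societies whose graphs are edge-disjoint and have union $G$, such that $V(S\cap S')\subseteq\Omega\cap\Omega'$ for distinct members. We call a member a \emph{vortex} if $\abs\Omega>3$. A \emph{proper arrangement} in a surface represents the vertices of the sets $\Omega$ by distinct points and each society by a closed disk with $\Omega$ on its boundary in order. Two disks may meet only in common vertices of their sets $\Omega$, and the disks of two vortices must be disjoint. If $\Omega=\{v_1,\dots,v_n\}$ in order, a \emph{vortical decomposition} is a tree-decomposition of $S$ along a path, with bags $X_1,\dots,X_n$ and $v_i\in X_i$. Its \emph{adhesion} is $\max_i\abs{X_i\cap X_{i+1}}$.

\begin{theorem}[Robertson and Seymour {\cite[(3.1)]{rs16}, \cite[(8.1)]{rs9}}]\label{thm:rs}
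For every $t$ there exist $\kappa,\rho,\xi,\theta_0$ with the following property. Let $\T$ be a tangle of order at least $\theta_0$ in $G$ that controls no $K_t$-minor. Then there are a set $Z$ of at most $\xi$ vertices and a segregation $\Se$ of $G-Z$, properly arranged in a surface in which $K_t$ cannot be drawn, such that
\begin{enumerate}[(i)]
\item there are no $(A,B)\in\T$ and $(S,\Omega)\in\Se$ with $Z\subseteq V(A\cap B)$ and $B-Z\subseteq S$;
\item $\Se$ has at most $\kappa$ vortices, and each has a vortical decomposition of adhesion at most $\rho$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Geelen, Gerards, Reed, Seymour and Vetta {\cite[Theorem 13]{ggrsv}}]\label{thm:odd}
For every $h$ there exists $t>8h$ with the following property. Given a $K_t$-minor in a graph $G$ with no odd $K_h$ minor, there are a set $X$ of fewer than $8h$ vertices and a bipartite block of $G-X$ that meets every branch set disjoint from $X$.
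\end{theorem}

\section{Layerings}\label{sec:layerings}

Throughout this section, $G$ has a layering $(V_j)$ and a rooted tree-decomposition $(T,(B_x))$ of layered width at most $w$. For $U\subseteq V(T)$, let $B(U)=\bigcup_{x\in U}B_x$.

A graph of bounded tree-width can be cut into parts of size $O(\Delta)$ by alternately taking neighborhoods and adding a few bags, as in the tree-partition theorem of~\cite{do}. We want to do this in all layers at once. The difficulty is that vertices added in one layer force further additions in the next, and so on. To control this, we let layers influence each other through the weight
\[a(i)=(1+\abs i)^{-2}\qquad(i\in\mathbb Z).\]
We have $a(i\pm1)\le4a(i)$, and
\begin{equation}\label{eq:weight}
\sum_i a(i)\le\frac52,\qquad \sum_i a(i)a(l-i)\le20a(l).
\end{equation}
The last inequality is a standard property of polynomial weights. One of $\abs i$ and $\abs{l-i}$ is at least $\abs l/2$, so $a(i)a(l-i)\le4a(l)(a(i)+a(l-i))$, and we sum over $i$.

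For $X\subseteq V(G)$, let $\mu_j(X)=\sum_i a(i-j)\abs{X\cap V_i}$. Note that $\mu_j(B_x)\le5w/2$.

\begin{lemma}\label{lem:closure}
Every $P\subseteq V(G)$ is contained in a set $X$ with $\abs X\le2\abs P$ such that the following hold for every integer $j$.
\begin{enumerate}[(i)]
\item For every subtree $U$ of $T$,
\[\mu_j(X\cap B(U))\le10\mu_j(P\cap B(U))+30w\abs{N_T(U)}.\]
\item For every connected subgraph $K$ of $G[V_j\cup V_{j+1}]-X$, there is a subtree $U$ of $T$ with $N_G[K]\subseteq B(U)$, $\abs{N_T(U)}\le40$ and $\mu_j(X\cap B(U))\le230w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{top} of a vertex is the node closest to the root whose bag contains it. We shall define sets $M_j\subseteq V(T)$ for $j\in\mathbb Z$. For $U\subseteq V(T)$, put
\begin{align*}
m_i(U)&=\abs{\{v\in P\cap V_i:\text{the top of $v$ is in }U\}}+w\abs{M_i\cap U},\\
\nu_j(U)&=\sum_i a(i-j)m_i(U).
\end{align*}
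These sums are finite, since $m_i(U)\le2w\abs U$. Let $D_j(x)$ be the set of proper descendants $y$ of $x$ such that no node strictly between $x$ and $y$ is in $M_j$. Working upward from the leaves, put $x$ into $M_j$ if and only if $\nu_j(D_j(x))\ge40w$. This rule refers only to proper descendants of $x$, so it defines all the sets $M_j$. Let
\[X=P\cup\bigcup_j\bigcup_{x\in M_j}\bigl(B_x\cap(V_j\cup V_{j+1})\bigr).\]

Let $U$ be a subtree. For fixed $i$, the sets $D_i(x)$ with $x\in M_i\cap U$ are pairwise disjoint, and each of them is contained in $U$ or meets $N_T(U)$. Hence
\begin{equation}\label{eq:marks}
w\abs{M_i\cap U}\le\nu_i(U)/40+w\abs{N_T(U)}.
\end{equation}
By \eqref{eq:weight}, $\sum_i a(i-j)\nu_i(U)\le20\nu_j(U)$. Multiplying \eqref{eq:marks} by $a(i-j)$ and summing over $i$ therefore gives $\nu_j(U)\le\mu_j(P\cap B(U))+\frac12\nu_j(U)+\frac52w\abs{N_T(U)}$, that is,
\begin{equation}\label{eq:nu}
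\nu_j(U)\le2\mu_j(P\cap B(U))+5w\abs{N_T(U)}.
\end{equation}
For $U=T$ we obtain $w\abs{M_j}\le\mu_j(P)/20$. Thus $w\sum_j\abs{M_j}\le\abs P/8$, and $\abs X\le2\abs P$.

A vertex of $B(U)-B(N_T(U))$ occurs only in bags of $U$. If it belongs to $X$, then it is a vertex of $P$ with top in $U$, or it lies in $B_x\cap(V_i\cup V_{i+1})$ for some $i$ and some $x\in M_i\cap U$. The latter set has $\mu_j$-value at most $5wa(i-j)$. So
\begin{equation}\label{eq:mu}
\mu_j(X\cap B(U))\le5\bigl(\nu_j(U)+w\abs{N_T(U)}\bigr).
\end{equation}
Together with \eqref{eq:nu}, this proves (i).

For (ii), the nodes whose bags meet $K$ form a subtree disjoint from $M_j$. Let $U$ be the component of $T-M_j$ containing it. Then $N_G[K]\subseteq B(U)$. Let $x$ be the node of $U$ closest to the root. The set $D_j(x)$ consists of $U-x$ and all nodes of $N_T(U)$ except the parent of $x$. Since $N_T(U)\subseteq M_j$ and $x\notin M_j$,
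\[\nu_j(U-x)+w(\abs{N_T(U)}-1)\le\nu_j(D_j(x))<40w.\]
Hence $\abs{N_T(U)}\le40$. As $\nu_j(\{x\})\le5w$, we also have $\nu_j(U)+w\abs{N_T(U)}\le46w$, and (ii) follows from \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:layering}
Let $G$ have maximum degree at most $\Delta\ge1$, and let $P\subseteq V(G)$. Then $G$ has a layering $(L_1,L_2,\dots)$ with $P\subseteq L_1$ and $\abs{L_1}\le2\abs P$ such that for all $s\ge2$ and all $j$, every connected subgraph of $G[L_s\cap(V_j\cup V_{j+1})]$ has at most $10^5w\Delta$ vertices and at most $10^5w$ neighbors in $L_{s-1}$.
\end{lemma}

\begin{proof}
Let $P_1=P$, and let $X_s$ be the set that Lemma~\ref{lem:closure} gives for $P_s$. As long as $X_s\ne V(G)$, choose $v_s\notin X_s$ and let $P_{s+1}=N_G[X_s]\cup\{v_s\}$. The sets $L_1=X_1$ and $L_s=X_s-X_{s-1}$ form a layering.

Let $K$ be a connected subgraph of $G[L_{s+1}\cap(V_j\cup V_{j+1})]$, and let $U$ be given by Lemma~\ref{lem:closure}(ii) for $X_s$. The neighbors of $K$ in $L_s$ lie in $X_s\cap B(U)$ and in $V_{j-1}\cup\dots\cup V_{j+2}$, so there are at most $9\cdot230w$ of them.

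A vertex of $P_{s+1}\cap B(U)$ is $v_s$, or lies in $B(N_T(U))$, or lies in $N_G[X_s\cap B(U)]$. Therefore
\[\mu_j(P_{s+1}\cap B(U))\le1+100w+(1+4\Delta)230w\le1251w\Delta.\]
By Lemma~\ref{lem:closure}(i), $\abs K\le4\mu_j(X_{s+1}\cap B(U))\le4(12510w\Delta+1200w)\le10^5w\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ltw}]
Apply Lemma~\ref{lem:layering} with $P=\emptyset$, so that $L_1=\emptyset$. Color the vertices of $V_j\cap L_s$ by $\lfloor(j+3s)/2\rfloor$ modulo $3$. Along an edge, $j+3s$ changes by at most $1$ if $s$ does not change, and by $2$, $3$ or $4$ otherwise. So the ends of a monochromatic edge have the same $s$ and the same $\lfloor(j+3s)/2\rfloor$. Hence each monochromatic component lies in some $L_s\cap(V_j\cup V_{j+1})$.
\end{proof}

\section{Monochromatic components}\label{sec:components}

We shall have to change some colors near a prescribed set $Y$. The next lemma lets us limit the effect of these changes.

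\begin{lemma}\label{lem:paths}
Let $G$ have Euler genus at most $g$, and let $Y\subseteq V(G)$. Let $P_1,\dots,P_n$ be disjoint paths in $G-Y$. Suppose that each contains three vertices whose distances in $G$ are at most two from $Y$ and at least five from each other. Then $n\le14(\abs Y+g)$.
\end{lemma}

\begin{proof}
For each vertex at distance one or two from $Y$, fix a neighbor closer to $Y$ and call it the parent. Draw an arc from $i$ to $k\ne i$ if $P_k$ contains the parent of one of the three given vertices of $P_i$. All out-degrees are at most three, so some set $I$ of at least $n/7$ indices spans no arc.

For $y\in Y$, consider the star formed by $y$ and those of its children that lie on no $P_i$ with $i\in I$. Each $P_i$ with $i\in I$ is adjacent to the stars at the ancestors in $Y$ of its three given vertices, and these ancestors are distinct. Lemma~\ref{lem:euler}(i) gives $\abs I\le2(\abs Y+g)$.
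\end{proof}

Theorem~\ref{thm:main} is the case $Y=\emptyset$ of the following statement.

\begin{theorem}\label{thm:strong}
For every graph $H$, there exist positive integers $\theta,\eta,N$ with the following property. Let $G$ be a graph with maximum degree at most $\Delta\ge1$ and no odd $H$ minor, and let $Y\subseteq V(G)$ with $\abs Y\le\eta\Delta$. Then $G$ has a $3$-coloring with clustering $N\Delta$ in which every vertex of $Y$ has color $3$ and the monochromatic components meeting $Y$ have at most
\[f(\abs Y)=\max\{\abs Y,\,3\abs Y-6\theta\}\]
vertices in total.
\end{theorem}

\begin{proof}
Let $t$ be given by Theorem~\ref{thm:odd} for $h=\abs{V(H)}$, and let $\kappa,\rho,\xi,\theta_0$ be given by Theorem~\ref{thm:rs} for $t$. Let $g$ be $2\kappa$ plus the largest Euler genus of a surface in which $K_t$ cannot be drawn. Put
\begin{gather*}
\beta=2\rho+3,\qquad \theta=\theta_0+t+2(\xi+\beta),\qquad w=3(2g+3)\beta,\\
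b=77\cdot10^5w,\qquad \gamma=2(b+g+2),\qquad \eta=12\theta+b(\beta+1)+\gamma,\\
N=2\bigl((\beta+14)\eta+\beta\xi+14g\bigr).
\end{gather*}
Since $N\ge3\eta$, we have $f(\abs Y)\le N\Delta$. Suppose that $(G,Y)$ is a counterexample with $\abs{V(G)}$ minimum. We may assume that $Y\ne\emptyset$. The theorem holds for smaller subgraphs of $G$, with any color in the role of color $3$.

\claim1 $\abs Y>12\theta$.
\claimproof1 Otherwise $\abs{N_G(Y)}\le\eta\Delta$. Apply the theorem to $G-Y$ so that $N_G(Y)$ receives color $2$, and give $Y$ color $3$. This is a coloring as required.
\claimend

\claim2 There is no separation $(A,B)$ of order less than $\theta$ such that both $V(A)-V(B)$ and $V(B)-V(A)$ contain at least $3\theta$ vertices of $Y$.
\claimproof2 Given such a separation, let $Y_A=V(A)\cap(Y\cup V(B))$ and $Y_B=V(B)\cap(Y\cup V(A))$. Both sets have size between $3\theta$ and $\abs Y$, and $\abs{Y_A}+\abs{Y_B}\le\abs Y+2\theta$. Apply the theorem to $(A,Y_A)$ and $(B,Y_B)$. The two colorings agree on $V(A\cap B)$. In their union, the components meeting $Y_A\cup Y_B$ have at most $f(\abs{Y_A})+f(\abs{Y_B})\le3\abs Y-6\theta$ vertices in total. Every other component is a component of one of the two colorings. So $G$ is not a counterexample.
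\claimend

Let $\T$ be the set of separations $(A,B)$ of order less than $\theta$ with $\abs{Y-V(B)}<3\theta$. By Claim 2, it contains one orientation of each separation of order less than $\theta$. Each $(A,B)\in\T$ satisfies $\abs{Y\cap V(A)}<4\theta$, so Claim 1 shows that $\T$ is a tangle. Claim 1 also gives $\abs Y+\theta\le f(\abs Y)$.

\claim3 Let a nonempty set $R\subseteq V(G)$ be colored, and let $Q$ be a component of $G-R$. If $\abs{N_G(Q)}\le4\theta$ and some color is absent from $N_G(Q)$, then $Q$ has a $3$-coloring with clustering $N\Delta$ such that no edge between $Q$ and $R$ is monochromatic.
\claimproof3 At most $4\theta\Delta\le\eta\Delta$ vertices of $Q$ have a neighbor in $R$. Apply the theorem to $Q$ so that they receive the absent color.
\claimend

\claim4 $\T$ controls no $K_t$-minor.
\claimproof4 Suppose that it controls one. Let $X$ and the bipartite block $U$ be given by Theorem~\ref{thm:odd}. A component $C$ of $G-X-V(U)$ has at most one neighbor in $U$, so $\abs{X\cup N_G(C)}\le8h<t$. Some branch set avoids $X\cup N_G(C)$. It meets $U$, so it is disjoint from $C$. By the definition of control, the separation with sides $N_G[C]$ and $V(G)-C$ belongs to $\T$ in this order. Thus $\abs{Y\cap C}<3\theta$.

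Give $X\cup Y$ color $3$, and color $U-Y$ properly with colors $1$ and $2$. Each component of the uncolored graph has at most $4\theta$ neighbors, of which at most one has a color other than $3$. Color these components by Claim 3. The monochromatic components meeting $Y$ lie in $X\cup Y$, so we have the required coloring.
\claimend

Take $Z$ and $\Se$ from Theorem~\ref{thm:rs}. We divide $G-Z$ into \emph{pieces}. A society $(S,\Omega)$ with $\abs\Omega\le3$ gives the piece $V(S)$, with \emph{boundary} $\Omega$. A vortex gives one piece for each bag $X_i$ of its vortical decomposition, with boundary $\{v_i\}\cup(X_i\cap X_{i-1})\cup(X_i\cap X_{i+1})$, where nonexistent bags are empty. The rest of a piece is its \emph{interior}. Each boundary has at most $\beta$ vertices. An interior vertex belongs to only one piece, and that piece contains all its neighbors in $G-Z$.

Let $I$ be the interior of a piece. Let $A$ consist of the piece, the set $Z$, and the edges with an end in $I$. Then $(A,G-I)$ is a separation of order at most $\xi+\beta<\theta$, and $(G-I,A)\notin\T$ by Theorem~\ref{thm:rs}(i). Hence $\abs{Y\cap I}<3\theta$.

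Let $R_0$ be the union of the boundaries, let $R=R_0\cup Y\cup Z$, and let $\mathcal Q$ be the set of components of $G-R$. Each $Q\in\mathcal Q$ lies in the interior of a piece, so $\abs{N_G(Q)}\le4\theta$. Let $G'$ be obtained from $G[R_0]$ by making $N_G(Q)\cap R_0$ a clique for every $Q\in\mathcal Q$. Then $G'$ has maximum degree at most $\beta\Delta$, and each of its edges lies in the boundary of a piece. Call the vertices of $R_0$ that belong to a vortex the \emph{vortex vertices}.

We also need a graph on a surface. In the disk of each society $(S,\Omega)$, draw a cycle through $\Omega$ in order (an edge if $\abs\Omega=2$, and nothing if $\abs\Omega\le1$), together with a new vertex, the \emph{center}, adjacent to all of $\Omega$. Remove parallel edges and identify the centers of the vortices into one vertex $o$, which is a new isolated vertex if there is no vortex. The resulting graph $F$ has Euler genus at most $g$. Every edge of $G'$ with an end that is not a vortex vertex is an edge of $F$.

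\claim5 $G'$ has a layering $(V_0,V_1,\dots)$ and a tree-decomposition of layered width at most $w$ such that $V_0$ contains all vortex vertices.
\claimproof5 Apply Theorem~\ref{thm:dmw} to $F$, and number the layers so that $o$ is in layer $0$. Put a vertex of $R_0$ in layer $i$ of $F$ into $V_{\max\{\abs i-1,0\}}$, and put the vertices of $R_0-V(F)$ into $V_0$. All vortex vertices are now in $V_0$, so this is a layering of $G'$.

Delete $o$ and the other centers from the bags. Whenever a bag of $F$ contains a vertex $v_i$ of the set $\Omega$ of a vortex, add to it the boundary of the corresponding piece $X_i$. For a vortex vertex $u$, the vertices $v_i$ with $u\in X_i$ form a path of $F$. So we obtain a tree-decomposition of $G'$, and its layered width is at most $3(2g+3)\beta$.
\claimend

The $j$-th \emph{band} is $V_{11j}\cup\dots\cup V_{11j+10}$. Let $Y_0=Y\cap R_0$. A \emph{crossing} is a path of $G'-Y_0$ that lies in a band with $j\equiv4\pmod6$, joins the first and last layers of that band, and has all its vertices within distance two of $Y_0$ in $G'$. Each crossing has vertices in $V_{11j}$, $V_{11j+5}$ and $V_{11j+10}$. Since $G'-V_0$ is a subgraph of $F$, Lemma~\ref{lem:paths} applied to $G'-V_0$ shows that there are at most $14(\abs Y+g)$ disjoint crossings. By Menger's theorem, some set of at most that many vertices meets every crossing.

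Let $P$ be the union of this set, the set $(Y\cup N_G(Z))\cap R_0$, and the boundaries of all pieces whose interiors meet $Y\cup N_G(Z)$. Then
\[\abs P\le14(\abs Y+g)+\beta(\abs Y+\xi\Delta)\le N\Delta/2.\]
Apply Lemma~\ref{lem:layering} to $G'$ and $P$, after merging the layers $V_i$ in groups of $77$. We obtain a layering $(L_1,L_2,\dots)$ of $G'$ with $P\subseteq L_1$ and $\abs{L_1}\le N\Delta$. For $s\ge2$, every connected subgraph of $G'[L_s]$ within seven consecutive bands has at most $b\beta\Delta$ vertices and at most $b$ neighbors in $L_{s-1}$.

We now color $R$. Give $Y\cup Z$ color $3$ and $L_1-Y$ color $1$. For $s\ge2$, color the vertices of $L_s$ in the $j$-th band according to this table.
\[
\begin{array}{c|cccccc}
j\bmod6&0&1&2&3&4&5\\\hline
s\text{ even}&2&2&2&3&3&3\\
s\text{ odd}&1&3&1&1&2&1
\end{array}
\]
There are two kinds of \emph{exceptional} vertices, defined by distance in $G'$. A vertex of $L_2$ adjacent to $Y_0$ receives color $2$, and a vertex of $L_3$ at distance two from $Y_0$ receives color $1$.

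\claim6 The following hold.
\begin{enumerate}[(a)]
\item Adjacent vertices of $G'$ in different sets $L_s$ have different colors.
\item For $s\ge2$, the set $L_s\cap V_0$ is monochromatic, and no clique of $G'[L_s]$ has all three colors.
\item Every monochromatic component of $G'-L_1$ lies in one set $L_s$, and has at most $b\beta\Delta$ vertices and at most $b$ neighbors in $L_{s-1}$.
\end{enumerate}
\claimproof6 The set $L_2$ avoids color $1$, and its vertices adjacent to $Y_0$ have color $2$. This proves (a) for edges between $L_1$ and $L_2$. Now let $v\in L_s$ with $s\ge3$ odd, and consider its neighbors in $L_{s-1}\cup L_{s+1}$. None has color $1$. If $v$ has color $3$, then they lie in bands congruent to $0$, $1$ or $2$, and have color $2$. If $v$ has color $2$, then $v$ is not exceptional, so neither are these neighbors. They lie in bands congruent to $3$, $4$ or $5$, and have color $3$. This proves (a). Statement (b) is immediate from the table and the exceptions.

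By (a), a monochromatic component $K$ of $G'-L_1$ lies in one $L_s$. Suppose that it meets eight consecutive bands. Then it contains a path that crosses a band with $j\equiv4\pmod6$ and stays inside it. This path avoids $P$, so it is not a crossing, and it has a vertex that is not exceptional. Thus $K$ has color $3$ if $s$ is even and color $2$ if $s$ is odd. In $L_s$, that color occurs only in bands congruent to $3$, $4$ or $5$, a contradiction. This proves (c).
\claimend

Call $Q\in\mathcal Q$ \emph{rainbow} if $N_G(Q)$ has all three colors. We color the other members of $\mathcal Q$ by Claim 3. Let $\mathcal K$ be the set of monochromatic components of $G'-L_1$.

\claim7 Each rainbow $Q$ can be assigned to some $K\in\mathcal K$ meeting $N_G(Q)$ so that the following holds for every $K$. The union $A_K$ of the sets $N_G(Q)-K$, over all $Q$ assigned to $K$, has at most $b+\gamma$ vertices, and none of them has the color of $K$.
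\claimproof7 If $N_G(Q)\not\subseteq R_0$, then the choice of $P$ gives $N_G(Q)\subseteq Y\cup Z\cup P$, and $Q$ is not rainbow. So for rainbow $Q$, the set $N_G(Q)$ is a clique of $G'$. Since $L_1$ has only two colors, Claim 6(b) shows that this clique meets exactly two sets $L_{s-1}$ and $L_s$. If $N_G(Q)\cap L_s$ is monochromatic, assign $Q$ to the member of $\mathcal K$ containing it.

Otherwise, Claim 6(b) shows that $Q$ is not in a vortex. So $N_G(Q)$ is the set $\Omega$ of a society with $\abs\Omega=3$. It has one vertex in $L_{s-1}$ and two vertices of different colors in $L_s$. Call such a set an \emph{$s$-triple}. Call a member of $\mathcal K$ \emph{inner} if it has no vortex vertex. By Claim 6(b), every $s$-triple meets an inner component in $L_s$.

Fix $s$ and a nonempty set of $n$ distinct $s$-triples. Suppose that they meet exactly $m$ inner components in $L_s$. Their vertices in $L_{s-1}$ are neighbors of these components, so there are at most $bm$ such vertices. Consider the following disjoint connected subgraphs of $F$: the $m$ inner components; the at most $bm$ single vertices just mentioned; and the subgraph induced by $o$ and all vertices of $F$ in non-inner components in $L_s$. The last one is connected, because a shortest path in such a component to a vortex vertex uses only edges of $F$ and ends at a neighbor of $o$. The center of each of our triples is adjacent to three of these subgraphs. By Lemma~\ref{lem:euler}(i),
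\[n\le2(m+bm+1+g)\le\gamma m.\]
By Hall's theorem, we can assign each $s$-triple to an inner component in $L_s$ that it meets, with at most $\gamma$ triples for each component. Assign each remaining rainbow $Q$ to the same component as the triple $N_G(Q)$.

Let $K\subseteq L_s$. Every vertex of $A_K$ is adjacent to $K$ in $G'$, so its color differs from that of $K$. At most $b$ vertices of $A_K$ lie in $L_{s-1}$. Each of the others comes from a triple assigned to $K$, and each triple contributes one.
\claimend

For $K\in\mathcal K$, let $G_K$ be the subgraph of $G$ induced by $K$ and the components assigned to it. Let $Y_K=K\cup(N_G(A_K)\cap V(G_K))$. Then
\[\abs{Y_K}\le b\beta\Delta+(b+\gamma)\Delta\le\eta\Delta.\]
As $G_K$ is disjoint from $Y$, we can apply the theorem to $G_K$ so that $Y_K$ receives the color of $K$. This completes a coloring of $G$.

The sets $Y\cup Z$, $L_1-Y$, the sets $V(G_K)$, and the non-rainbow members of $\mathcal Q$ partition $V(G)$. We check that no edge between two parts is monochromatic. For an edge within $R_0$, this follows from Claim 6(a) and the definitions of the coloring and of $\mathcal K$. An edge between $R-R_0\subseteq Y\cup Z$ and $R_0-Y$ has an end in $P-Y$, which has color $1$. An edge leaving a non-rainbow component is covered by Claim 3. An edge leaving $G_K$ from a rainbow component joins $Y_K$ to $A_K$.

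So every monochromatic component lies in one part, and has at most $N\Delta$ vertices. Those meeting $Y$ lie in $Y\cup Z$, and $\abs{Y\cup Z}\le\abs Y+\theta\le f(\abs Y)$. This contradicts the choice of $(G,Y)$.
\end{proof}

\section{Graphs on surfaces}\label{sec:surfaces}

Throughout this section, graphs are embedded in a fixed surface $\Sigma$ of Euler genus $g$. The embeddings need not be $2$-cell. By Euler's formula, a nonnull graph with $n$ vertices and $m$ edges has at least $m-n+2-g$ faces that are open disks.

Let $A$ be a set of at least three common neighbors of two vertices $u,v$, ordered cyclically around $u$. Consider the subgraph $K_{2,\abs A}$ formed by the edges between $\{u,v\}$ and $A$. Call $x\in A$ \emph{flat} if both faces of this subgraph incident with $ux$ are open disks bounded by $4$-cycles. In that case the closure $D_x$ of their union is a closed disk. It has $x$ in its interior and is bounded by $ux^-vx^+$, where $x^-$ and $x^+$ are next to $x$ in the cyclic order. Every vertex other than $u,v$ lies in at most three of the disks $D_x$.

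\begin{lemma}\label{lem:flat}
At most $4g$ vertices of $A$ are not flat.
\end{lemma}

\begin{proof}
The subgraph has $\abs A$ corners at $u$ and at least $\abs A-g$ disk faces, each of which has a corner at $u$. So at least $\abs A-2g$ disk faces have exactly one corner at $u$, and these are bounded by $4$-cycles. Each of the at most $2g$ other corners spoils at most two vertices.
\end{proof}

A \emph{precoloring} is a triple of disjoint vertex sets $W_1,W_2,W_3$, where $W_i$ has color $i$. We write $W$ for their union. A \emph{cell} is a closed disk bounded by a cycle of length at most four, such that the cycle does not meet both $W_1$ and $W_2$, and the interior of the disk contains some vertex but no vertex of $W$.

The next lemma is a precoloring variant of a special case of Dvo\v r\'ak's theorem~\cite{dvorak}. Its proof adapts the method of islands~\cite{dn1,eo} and the sparsifiers of Dvo\v r\'ak and Norin~\cite{dn2}.

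\begin{lemma}\label{lem:nocell}
For every $q$ there exists $k$ with the following property. Let $G$ have a precoloring with $\abs W\le q$. Suppose that $G$ has no cell and that no vertex outside $W$ has neighbors in both $W_1$ and $W_2$. Then
\begin{enumerate}[(i)]
\item any two vertices have at most $\tau=4g+3q+2$ common neighbors;
\item the precoloring extends to a $3$-coloring with clustering $k$ in which no vertex outside $W$ has the same color as one of its neighbors in $W_1\cup W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u,v$ have more than $\tau$ common neighbors. One of these is outside $W$, so $\{u,v\}$ does not meet both $W_1$ and $W_2$. By Lemma~\ref{lem:flat}, some flat $x$ has no vertex of $W$ in $D_x-\{u,v\}$. Then $D_x$ is a cell. This proves (i).

For (ii), let $d\ge6$ be sufficiently large in terms of $g$ and $q$. Call a vertex \emph{big} if it is in $W$ or has degree greater than $d$, and \emph{small} otherwise. A \emph{triangular face} is an open disk face bounded by a triangle. A \emph{sparsifier} is one of the following:
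\begin{itemize}
\item a small vertex of degree at most five that has at most one big neighbor and is incident only with triangular faces;
\item a set of seven small vertices of degree at most six that has no big neighbor and spans a wheel.
\end{itemize}
For a sparsifier $S$, let $S^+$ consist of $S$ and its small neighbors. Choose a maximal family of sparsifiers for which the sets $S^+$ are pairwise disjoint, and obtain $G'$ by deleting them, with one modification. For a chosen single vertex $s$ of degree five, list its neighbors in cyclic order as $u_0,\dots,u_4$, with $u_1,\dots,u_4$ small. If $u_1u_3$ is not an edge, add it as a \emph{chord} drawn along the path $u_1su_3$. Distinct chords have no common end.

\claim1 If $W\subseteq U\subseteq V(G')$ and $n=\abs U$ is sufficiently large in terms of $g,q,d$, then $J=G'[U]$ has at most $(3-d^{-2})n$ edges.
\claimproof1 Suppose that $J$ has $m>(3-d^{-2})n$ edges. In this proof, implicit constants depend only on $g$ and $q$. If $J$ has $f_3$ triangular faces, then $2m\ge4(m-n-g)-f_3$. So the number of sides of edges that face a non-triangular face is
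\[2m-3f_3\le12n-4m+12g=O(n/d^2).\]
Also $J$ has $O(n/d^2)$ isolated vertices, since a graph on $n'$ vertices in $\Sigma$ has at most $3(n'+g)$ edges.

Consider a chord $u_1u_3$ of $J$, and the face of $J$ on the side where the edges $su_0$ and $su_4$ begin. If this face is a triangle $u_1u_3p$, then it is bounded by the cycle $su_1pu_3$ of $G$. It contains $u_0$ or $u_4$ but no vertex of $W$, and $s,u_1,u_3\notin W$. So its closure is a cell, which is impossible. Hence $J$ has $O(n/d^2)$ chords.

Call a face of $J$ \emph{good} if it is triangular and its boundary has no chord and at most one vertex of $W$. A good face is a face of $G$, since $G$ has no cell. Call a vertex of $J$ \emph{intact} if all its incident faces are good. At most $q^2$ triangular faces have two vertices of $W$, so all but $O(n/d^2)$ vertices of $J$ are intact. An intact vertex has the same incident edges in $J$ and $G$, and therefore lies in no $S^+$ of a chosen sparsifier.

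It follows that $U$ has $O(n/d)$ big vertices, and that $O(n/d)$ intact vertices have a small neighbor that is not intact. Moreover, $O(n/d)$ small intact vertices have two big neighbors. To see this, choose two big neighbors for each. The chosen pairs are the edges of a graph in $\Sigma$ on the big vertices of $U$, and each pair is chosen at most $\tau$ times. Every other small intact vertex has degree at least six, since otherwise it could be added to our family.

Thus $J$ has $O(n/d)$ vertices of degree at most five. As $\sum_v(\deg_Jv-6)\le6g$, the vertices of degree at least seven have total degree $O(n/d)$. Call a vertex \emph{irregular} if it is in $W$, is not intact, or has degree other than six in $J$. The irregular vertices have number and total degree $O(n/d)$, and all other vertices have degree six. So only $O(n/d)$ vertices are within distance two of an irregular vertex. For large $d$, some vertex $v$ is not, and the wheel $N_G[v]$ can be added to our family. This is a contradiction.
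\claimend

An \emph{island} in a graph is a nonempty set of vertices each of which has at most two neighbors outside the set.

\claim2 If $W\subseteq U\subseteq V(G')$ and $\abs U$ is sufficiently large, then $G'[U]$ has an island that is disjoint from $W$ and has size bounded in terms of $g$ and $d$.
\claimproof2 Graphs in $\Sigma$ with $n$ vertices have balanced separators of size $O(\sqrt n)$~\cite{ght}. Applying this repeatedly and then adding $W$, we find a set $X\supseteq W$ with $\abs X<\abs U/(3d^2)$ such that the components of $G'[U]-X$ have size bounded in terms of $g$ and $d$. By Claim 1, $G'[U]$ has fewer than $3\abs{U-X}$ edges. So some component contains a set $I$ incident with fewer than $3\abs I$ edges. A minimal such set is an island, because removing a vertex with three neighbors outside it would preserve the inequality.
\claimend

Remove such islands from $G'$ one at a time, until a set of bounded size containing $W$ remains. Give color $3$ to its uncolored vertices. Restore the islands in reverse order, giving each vertex a color that does not occur on its previously colored neighbors outside its island. This colors $G'$ as required in (ii).

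It remains to color the sparsifiers. We do so without repeating the color of a big neighbor and without connecting distinct monochromatic components of $G'$.

For a single vertex $s$, let $u_0$ be its big neighbor, or any neighbor if none is big (in degree five, the vertex $u_0$ named above). Consider the two colors different from that of $u_0$. If one of them occurs at most once on $N_G(s)$, use it. Otherwise $s$ has degree five and both occur twice on $u_1,\dots,u_4$. One of the pairs $u_1u_2$, $u_1u_3$, $u_2u_3$ is then monochromatic. It is an edge of $G'$, and we use its color.

In a wheel, call a rim vertex \emph{tight} if its neighbors outside the wheel have all three colors. A tight vertex has exactly three such neighbors, and exactly two neighbors on the rim. If all six rim vertices are tight, color the rim alternately $1$ and $2$, and give the hub color $3$. Otherwise, give each non-tight rim vertex a color absent from its outside neighbors. Then color the tight vertices one at a time, each differently from its rim neighbors. Finally, give the hub a color used on at most one tight vertex. In both cases, each monochromatic component of the wheel sends at most one monochromatic edge out of the wheel.

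A small vertex of $G'$ is adjacent to at most one sparsifier. So the clustering grows by a factor of at most eight.
\end{proof}

Theorem~\ref{thm:surface} is the case $W=\emptyset$, $c=\lceil\sqrt\Delta\rceil$ of the next theorem. The idea is to cut each large common neighborhood of $W_1$ and $W_2$ about once every $c$ vertices, using the color of the later of the two precolored vertices.

\begin{theorem}\label{thm:surfacestrong}
There exist $C_1,C_2$, depending only on $\Sigma$, with the following property. Let $c$ be a positive integer, and let $G$ have maximum degree at most $c^2$. Consider a precoloring with $\abs W\le4$ and a linear order $\prec$ of $W$. Then the precoloring extends to a $3$-coloring such that
\begin{enumerate}[(i)]
\item for $\{i,j\}=\{1,2\}$, each $y\in W_i$ has at most
\[\sum_{z\in W_j,\ z\prec y}\frac{\abs{N_G(z)-W}}{c}\]
neighbors of color $i$ outside $W$, and none of these has a neighbor of color $i$ other than $y$;
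\item the monochromatic components meeting $W_3$ have at most $C_1c$ vertices in total;
\item the clustering is at most $C_2c$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\abs{V(G)-W}$, the case $V(G)=W$ being trivial. Implicit constants depend only on $\Sigma$, and in particular not on $C_1$ or $C_2$. Put $\ell=4g+3c+9$.

A \emph{pair} is an ordered pair $(z,y)$ with $z\prec y$, one vertex in $W_1$ and the other in $W_2$. There are at most four pairs. For each pair, let $A$ be the set of common neighbors of $z$ and $y$ outside $W$, ordered cyclically around $z$. If $\abs A\ge2\ell$, split $A$ into $\lfloor\abs A/\ell\rfloor$ intervals of sizes between $\ell$ and $2\ell$. In each interval choose a vertex $x$ such that
\begin{itemize}
\item $x$ is flat and is not an end of the interval;
\item $D_x-\{z,y\}$ contains no vertex of $W$;
\item $D_x$ contains at most $c$ vertices of $N_G(z)-W$.
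\end{itemize}
These conditions exclude at most $4g+2$, $6$ and $3c$ vertices respectively, so the choice is possible. Call $x$ a \emph{cut} of the pair, and give it the color of $y$. The pair has at most $\abs{N_G(z)-W}/c$ cuts.

All neighbors of $x$ lie in $D_x$, so its only neighbors in $W$ are $z$ and $y$. Also, $D_x$ contains no other cut. For cuts of the same pair this holds because they are not consecutive in $A$. A cut of another pair has a neighbor in $W$ outside $D_x$. If it were in $D_x$, it would be on the boundary, and so it would have three neighbors in $W$.

Let $S$ consist of $W_1$, $W_2$ and all cuts. Then $\abs S\le8c$. Call a vertex outside $S$ \emph{mixed} if it has neighbors of both colors in $S$.

\claim1 Each component $Q$ of $G-S$ has $O(1)$ neighbors and contains $O(c)$ mixed vertices.
\claimproof1 We first show that for each pair $(z,y)$, the component $Q$ contains $O(c)$ vertices of $A$ and is adjacent to $O(1)$ cuts. This is clear if $\abs A<2\ell$. Otherwise the cuts divide the rest of $A$ into nonempty intervals of size at most $4\ell$, which we call \emph{sectors}. If all vertices $v$ of a sector are flat, then the union of the interiors of their disks $D_v$ is an open set whose boundary lies in the cycle $zxyx'$, where $x,x'$ are the cuts at the ends of the sector. So $Q$ is contained in this open set or disjoint from it.

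If $Q$ is contained in such a set, then it meets one sector and is adjacent to at most two cuts of the pair. Otherwise, $Q$ meets only sectors that have a non-flat vertex, and is adjacent only to cuts at the ends of such sectors. There are at most $4g$ of these sectors by Lemma~\ref{lem:flat}. This proves our assertion, and it follows that $\abs{N_G(Q)}=O(1)$.

A mixed vertex outside $W$ belongs to $A$ for some pair, or is adjacent to a cut $x$ of some pair $(z,y)$. In the second case it is on the boundary of $D_x$, or its neighbors in $S$ are among $z,y,x$. Either way it is a neighbor of $z$ in $D_x$, and there are at most $c$ of those outside $W$.
\claimend

Let $X$ consist of $W_3$, all mixed vertices, and one arbitrary vertex outside $S\cup W$ if there is one. Give $X$ color $3$. For each component $Q$ of $G-S$, group the components of $Q-X$ by their neighborhoods in $G$, and call the union of a group a \emph{region}. These neighborhoods lie in $N_G(Q)\cup(X\cap Q)$, which has size $O(c)$. So $Q$ has $O(c)$ regions by Lemma~\ref{lem:euler}(ii).

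Every mixed vertex of $Q$ is a common neighbor of two vertices of $N_G(Q)$. By Lemma~\ref{lem:euler}(i), a component of $Q-X$ is adjacent to at most $2(3+g)$ common neighbors of any two such vertices. Hence every region has at most $q$ neighbors, for some $q=O(1)$. Let $k$ be given by Lemma~\ref{lem:nocell} for this $q$.

\claim2 For every region $R$, the coloring of $N_G(R)$ extends to $G_R=G[N_G[R]]$ so that
\begin{enumerate}[(a)]
\item no vertex of $R$ has the same color as one of its neighbors in $S$;
\item the monochromatic components of $G_R$ meeting $X$ have at most
\[qk+\frac4c\sum_{z\in S}\abs{N_G(z)\cap R}\]
vertices in total;
\item each monochromatic component of $G_R$ contained in $R$ has at most $\max\{C_2c,\,O((C_1+1)c)\}$ vertices.
\end{enumerate}
\claimproof2 Regard $N_G(R)$ as the precolored set of $G_R$. Choose a family of cells of $G_R$ with pairwise disjoint interiors, with as many interior vertices as possible in total. By splitting cells, we may assume that no edge drawn in the interior of one of them has both ends on its boundary. Let $G_0$ be obtained from $G_R$ by deleting the interior vertices.

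Then $G_0$ has no cell. Indeed, a cell of $G_0$ would contain or avoid the interior of each chosen cell, and we could replace the chosen cells inside it by it. No vertex of $R$ is mixed, so Lemma~\ref{lem:nocell} applies to $G_0$. Color $G_0$ accordingly. Let $S_0=S\cap N_G(R)$, and let $X_0$ be the union of the monochromatic components of $G_0$ meeting $X$. Then $\abs{X_0}\le qk$.

From now on, cells are members of the chosen family. Any two vertices lie together on $O(1)$ cells, because they have $O(1)$ common neighbors in $G_0$ and each edge lies on at most two cells. The graph that joins vertices lying on a common cell is contained in the union of two graphs embedded in $\Sigma$, so it is $O(1)$-degenerate. We can therefore order $V(G_0)$, starting with $S_0$ and then $X_0$, so that each vertex lies on only $O(1)$ cells of which it is not the first vertex. Call a cell \emph{special} if its boundary meets both $S_0$ and $X_0$. There are $O(1)$ special cells.

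Each cell has fewer than $\abs{V(G)-W}$ interior vertices, because of the arbitrary vertex that we put into $X$. Apply the induction hypothesis to the part of $G_R$ drawn in the cell, with its boundary precolored and ordered as above, and with the colors permuted as follows. The color of the first vertex plays the role of color $1$. In a special cell, color $3$ plays the role of color $2$. In any other cell, the role of color $3$ is played by a color that occurs at most once on the boundary; one of the two remaining colors does so.

The vertices of $S_0$ on a cell all have the same color, by the definition of a cell, and they precede the other vertices. By (i), they gain no neighbor of their color in the cell. This proves (a). For the same reason, vertices of $X_0$ gain nothing in a cell that is not special. In a special cell, each of them gains only pendant vertices, and the sum in (i) ranges over $S_0$. This proves (b).

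A monochromatic component inside a cell has at most $C_2c$ vertices by induction. Now consider one that lies in $R$ and meets $G_0$. By (i) and the choice of roles, only a special cell can contain a monochromatic path through its interior between two boundary vertices. So this component contains $O(1)$ vertices of $G_0$. Each of them gains nothing in the cells of which it is the first vertex. In each of its $O(1)$ other cells it gains at most $3c$ vertices by (i), or at most $C_1c$ vertices by (ii). This proves (c).
\claimend

Color all regions by Claim 2. By (a), the monochromatic components meeting $S$ lie in $S$. Each cut has only one neighbor of its own color, so (i) holds. For a component $Q$ of $G-S$, summing (b) over its regions shows that the monochromatic components meeting $X\cap Q$ have at most
\[\abs{X\cap Q}+O(c)\cdot qk+\frac4c\abs{N_G(Q)}c^2=O(c)\]
vertices in total. Since $W_3$ meets at most four components $Q$, we can choose $C_1$ so that (ii) holds. Every remaining monochromatic component lies in a region. By (c), we can then choose $C_2$ in terms of $\Sigma$ and $C_1$ so that (iii) holds.
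\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We now prove the two lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor\Delta/6\rfloor-1$. Take the $\Delta\times\Delta$ triangular grid, and for each triangular face add $m$ new vertices adjacent to its three vertices. The maximum degree is at most $6+6m\le\Delta$. The graph arises from a planar graph by gluing copies of $K_4$ along triangles. So it has no $K_5$ minor, and its layered tree-width is at most $4$ by Theorem~\ref{thm:dmw}.

Let $\phi$ be a $3$-coloring. If some triangular face has three colors, then one of its vertices has at least $m/3$ new neighbors of its own color, and $1+m/3>\Delta/18$.

Otherwise, for each edge $uv$ of the grid, let $\delta(u,v)\in\{-1,0,1\}$ be congruent to $\phi(v)-\phi(u)$ modulo $3$. These numbers sum to zero around each triangular face. So $\delta(u,v)=p(v)-p(u)$ for some integer-valued function $p$ on the grid. The parity of $p$ is a $2$-coloring of the grid with the same monochromatic edges as $\phi$. By the HEX lemma~\cite{gale}, some monochromatic component has at least $\Delta$ vertices.
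\end{proof}

The planar example is a variation on the recursive constructions in~\cite{adov,kmrv}.

\begin{proof}[Proof of Theorem~\ref{thm:lowerplanar}]
Let $F$ be the fan formed by a path on $c^2+c$ vertices and a vertex adjacent to all of them. It has no $2$-coloring with clustering $c$. Indeed, at most $c-1$ path vertices could have the color of the dominating vertex, and deleting them leaves a subpath with more than $c$ vertices.

Start with one vertex and perform $c$ rounds. In each round, for every vertex $v$ created in the previous round (initially the starting vertex), add a copy of $F$ completely joined to $v$. Since $F$ is outerplanar, the resulting graph is planar. Its maximum degree is at most $2(c^2+c+1)$. In a $3$-coloring with clustering $c$, each copy of $F$ has all three colors. So there is a monochromatic path on $c+1$ vertices from the starting vertex, a contradiction.
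\end{proof}

Graphs with no odd $K_4$ minor are properly $3$-colorable~\cite{catlin}. Hence the optimal clustering for graphs with no (odd) $K_t$ minor is $1$ for $t\le4$ and $\Theta(\Delta)$ for $t\ge5$. We do not know the order of growth for every graph $H$ with no $K_5$ minor.

We have not tried to optimize the dependence on $H$. The constant $N$ in Theorem~\ref{thm:main} is a polynomial in the constants of Theorems~\ref{thm:rs} and~\ref{thm:odd}. Gorsky, Seweryn and Wiederrecht~\cite{gsw} proved a differently formulated version of Theorem~\ref{thm:rs} with polynomial bounds, and Brada\v c et al.~\cite{bfssz} used their work to obtain clustering $(t\Delta)^{O(1)}$ for graphs with no $K_t$ minor. It would be interesting to determine how fast the coefficient of $\Delta$ must grow with $t$.

\begin{thebibliography}{99}

\bibitem{adov} N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan, Partitioning into graphs with only small components, \emph{J. Combin. Theory Ser. B} 87 (2003), 231--243.

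\bibitem{bfssz} D.~Brada\v c, J.~Fox, R.~Steiner, B.~Sudakov and S.~Zhang, Coloring small locally sparse degenerate graphs and related problems, arXiv:2601.15245.

\bibitem{catlin} P.~A.~Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{cl} J.~Crouch and C.-H.~Liu, Weak diameter choosability of graphs with an excluded minor, arXiv:2310.17795.

\bibitem{do} G.~Ding and B.~Oporowski, Some results on tree decomposition of graphs, \emph{J. Graph Theory} 20 (1995), 481--499.

\bibitem{demww} V.~Dujmovi\'c, L.~Esperet, P.~Morin, B.~Walczak and D.~R.~Wood, Clustered 3-colouring graphs of bounded degree, \emph{Combin. Probab. Comput.} 31 (2022), 123--135.

\bibitem{dmw} V.~Dujmovi\'c, P.~Morin and D.~R.~Wood, Layered separators in minor-closed graph classes with applications, \emph{J. Combin. Theory Ser. B} 127 (2017), 111--147.

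\bibitem{dvorak} Z.~Dvo\v r\'ak, Clustered coloring of $(\text{path}+2K_1)$-free graphs on surfaces, arXiv:2306.09834.

\bibitem{dn1} Z.~Dvo\v r\'ak and S.~Norin, Islands in minor-closed classes. I. Bounded treewidth and separators, arXiv:1710.02727.

\bibitem{dn2} Z.~Dvo\v r\'ak and S.~Norin, Weak diameter coloring of graphs on surfaces, arXiv:2111.07147.

\bibitem{ej} L.~Esperet and G.~Joret, Colouring planar graphs with three colours and no large monochromatic components, \emph{Combin. Probab. Comput.} 23 (2014), 551--570.

\bibitem{eo} L.~Esperet and P.~Ochem, Islands in graphs on surfaces, \emph{SIAM J. Discrete Math.} 30 (2016), 206--219.

\bibitem{gale} D.~Gale, The game of Hex and the Brouwer fixed-point theorem, \emph{Amer. Math. Monthly} 86 (1979), 818--827.

\bibitem{ggrsv} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour and A.~Vetta, On the odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

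\bibitem{ght} J.~R.~Gilbert, J.~P.~Hutchinson and R.~E.~Tarjan, A separator theorem for graphs of bounded genus, \emph{J. Algorithms} 5 (1984), 391--407.

\bibitem{gsw} M.~Gorsky, M.~T.~Seweryn and S.~Wiederrecht, Polynomial bounds for the Graph Minor Structure Theorem, arXiv:2504.02532.

\bibitem{kmrv} J.~Kleinberg, R.~Motwani, P.~Raghavan and S.~Venkatasubramanian, Storage management for evolving databases, \emph{Proc. 38th FOCS} (1997), 353--362.

\bibitem{lo} C.-H.~Liu and S.~Oum, Partitioning $H$-minor free graphs into three subgraphs with no large components, \emph{J. Combin. Theory Ser. B} 128 (2018), 114--133.

\bibitem{lw} C.-H.~Liu and D.~R.~Wood, Clustered coloring of graphs with bounded layered treewidth and bounded degree, arXiv:2209.12327.

\bibitem{rs9} N.~Robertson and P.~D.~Seymour, Graph minors. IX. Disjoint crossed paths, \emph{J. Combin. Theory Ser. B} 49 (1990), 40--77.

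\bibitem{rs16} N.~Robertson and P.~D.~Seymour, Graph minors. XVI. Excluding a non-planar graph, \emph{J. Combin. Theory Ser. B} 89 (2003), 43--76.

\end{thebibliography}

\end{document}
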